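\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate, hyperref}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Orthogonal complements and Asai Selmer groups]{Orthogonal complements and Selmer groups of Asai representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

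\begin{abstract}
We give a short proof of Berger's theorem that an irreducible polarized Galois representation of a CM field, whose two residual constituents are exchanged by the polarization, produces a non-zero element in the Selmer group of the Asai representation determined by its Bella{\"{\i}}che-Chenevier sign. The element is the class of the affine space of complements to the subrepresentation in Ribet's non-split extension, on which complex conjugation acts by $U\mapsto U^\perp$. We also make explicit two local hypotheses that are tacit in the original statement, and show by examples that neither can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Ribet's converse to Herbrand's theorem \cite{Ribet76} rests on a lemma about lattices: an irreducible two-dimensional $p$-adic representation with reducible reduction has a stable lattice whose reduction is a non-split extension. The class of this extension is then shown to lie in a Selmer group.

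Berger \cite{Berger}, extending his work on Bianchi modular forms \cite{Berger15}, carried this over to a CM field $K/K^+$. He starts from a character $\Psi$ of $G_{K^+}$ and an absolutely irreducible representation $R$ of $G_K$ with
$$R^\vee\cong R^c\otimes\Psi,\qquad \ov{R}^{\rm ss}\cong\ov\rho\oplus(\ov\rho^{c\vee}\otimes\Psi^{-1}),$$
where the two summands are irreducible and distinct. Ribet's lemma gives a class over $K$ with values in $\ov\rho\otimes\ov\rho^c\otimes\Psi$. This module has two natural extensions $\As^\pm(\ov\rho)\otimes\Psi$ to $G_{K^+}$, and the problem is to decide which of them receives the class. The main result of \cite{Berger}, Theorem 7.1, says that it is the one with sign $-\Psi(c)\sign(R,\Psi,c)$, where $c$ is a complex conjugation and $\sign$ is the invariant of \cite{BCsign}. Berger deduces that odd $R$ produce classes for the Asai representation that is critical in the sense of Deligne, and he obtains a criterion for oddness.

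His proof takes the extension given by \cite{Urban01} Theorem 1.1 and shows, using \cite{BCbook} Proposition 1.6.4, that it factors through the quotient of the group algebra by the kernel of the pseudocharacter of $R$. By \cite{BCbook} Proposition 1.8.10, which belongs to the theory of generalized matrix algebras, a certain involution acts on such extensions by the sign of $R$. A cocycle calculation compares this involution with $c$, and Shapiro's lemma descends the class to $K^+$. The sign and an involution on extension classes also appear in recent work of Katsurada and Takeda \cite{KT}.

We reprove the result in Theorem \ref{main} without any of these steps, by writing down the class directly over $K^+$. Let $M$ be the reduction of Ribet's lattice and $A\cong\ov\rho$ its subrepresentation. The polarization is a bilinear form, and in Lemma \ref{lattice} we see that it stays non-degenerate on $M$ and that $A^\perp=A$. The vector space complements $U$ of $A$ in $M$ form an affine space, on which $G_K$ acts without a fixed point. The rule
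$$c\cdot U=U^\perp$$
extends this to an affine action of $G_{K^+}$, and an affine action without a fixed point is a non-zero class in $H^1$. The sign can already be seen when $\dim M=2$. If the form is $x_1y_2+sx_2y_1$ with $s=\pm1$ and $A$ is the first axis, then the complements are the lines through the points $(t,1)$, and $U\mapsto U^\perp$ is the map $t\mapsto -st$. Beyond basic Galois cohomology the proof quotes only the theorem of Fontaine and Laffaille, which is needed, as in \cite{Berger}, for the Selmer condition at $p$.

One point about the statement needs care. As printed, \cite{Berger} Theorem 7.1 asks that $R$ be unramified outside a set $\Sigma$ and short crystalline at $p$, but does not say the same of $\rho$. (In the setting of \cite{Berger} Section 6, $\rho$ comes from an automorphic representation that is unramified outside $\Sigma$ and at $p$, and $p$ is large.) The Selmer group depends on $\rho$ and not only on $\ov\rho$, so conditions on $\rho$ are tacitly used when that proof passes from residual to divisible coefficients. We state the two conditions for $\rho$ explicitly, and show in section \ref{examples} that the theorem is false if either is left out. That section plays no part in the proof.

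Several of the ingredients are known. The first half of Lemma \ref{lattice} is the usual argument for Ribet's lemma; see \cite{OW} for the existence and uniqueness of such lattices in general. Self-dual lattices with non-split reduction were obtained for ${\rm GSp}_4$ by Urban (\cite{Urban01} Proposition 1.1), and for ${\rm GSp}_{2n}$, under further hypotheses and by means of buildings, by Sudarshan \cite{Sud}. The action of $c$ on endomorphisms by minus the adjoint is that of \cite{CHT} Section 2.1. The appearance of the Asai representation in the unipotent radical of a Siegel parabolic is familiar from the Langlands-Shahidi method (see \cite{GS}). Lemma \ref{local} is standard Fontaine-Laffaille theory (compare \cite{BK} Section 4 and \cite{GHLS}), and we prove it for completeness. Our contribution is to obtain the descent to $K^+$, the sign and the non-vanishing all at once from the action on complements.

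\section{Notation}

Let $p>2$ be a prime and $K$ a totally imaginary quadratic extension of a totally real field $K^+$. Choose a complex conjugation $c\in G_{K^+}$, so that $G_{K^+}=G_K\rtimes\{1,c\}$, and put $g^c=cgc$. As in \cite{Berger} the coefficient field $E$ is a sufficiently large finite extension of $\bfQ_p$; for us it is enough that it contains the Galois closure of $K$. It has ring of integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$, and a bar denotes reduction modulo $\varpi$. All representations are continuous. The cyclotomic character $\epsilon$ has Hodge-Tate weight $-1$.

We fix a character $\Psi:G_{K^+}\to E^\times$. It takes values in $\Oo^\times$, and we use the same letter for its restrictions and its reduction. For a representation $\sigma$ of $G_K$ on a finite free module $Y$ over $E$, $\Oo$ or $\bfF$, put $\sigma^c(g)=\sigma(g^c)$ and
$$\sigma^*=\sigma^{c\vee}\otimes\Psi^{-1}.$$
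Then $\sigma^{**}\cong\sigma$. The Asai representation $\As^\pm(\sigma)$ of $G_{K^+}$ is $Y\otimes Y$ with the action
$$g(x\otimes y)=gx\otimes g^cy\quad(g\in G_K),\qquad c(x\otimes y)=\pm\, y\otimes x.$$

\section{Selmer groups and local extensions}

Let $V$ be a representation of $G_{K^+}$ over $E$, let $T$ be a stable lattice, and put $W=V/T$. For a completion $L$ of $K^+$ or $K$ at a finite place, $H^1_f(L,V)$ is the kernel of the map from $H^1(L,V)$ to $H^1(I_L,V)$ if the place does not divide $p$, and to $H^1(L,V\otimes_{\bfQ_p} B_{\rm cris})$ if it does \cite{BK}. At an infinite place it is $0$. Its image in $H^1(L,W)$ is denoted $H^1_f(L,W)$. For a finite set $\Sigma^+$ of places of $K^+$ the Selmer group is
$$H^1_{\Sigma^+}(K^+,W)=\{\kappa\in H^1(K^+,W):\ \kappa|_{K^+_v}\in H^1_f(K_v^+,W)\text{ for all }v\notin\Sigma^+\}.$$

\begin{definition}
Let $L/\bfQ_\ell$ be finite. A representation of $G_L$ over $E$, or a stable lattice in it, is \emph{good} if $\ell\ne p$ and it is unramified, or if $\ell=p$ and it is short crystalline. The latter means that $L/\bfQ_p$ is unramified and the representation is crystalline with Hodge-Tate weights in $[0,p-2]$.
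\end{definition}

Suppose that $L$ is a completion of $K$ which is unramified over $\bfQ_p$, and put $S=\Oo_L\otimes_{\bfZ_p}\Oo=\prod_{\tau:L\to E}\Oo$. A \emph{Fontaine-Laffaille module} is a finitely generated $S$-module $D$ together with
\begin{itemize}
\item submodules $D=D^0\supseteq D^1\supseteq\dots\supseteq D^{p-1}=0$ that are $\Oo_L$-direct summands,
\item maps $\phi^i:D^i\to D$, linear over $\Oo$ and Frobenius-semilinear over $\Oo_L$, such that $\phi^i|_{D^{i+1}}=p\phi^{i+1}$ and $\sum_i\phi^i(D^i)=D$.
\end{itemize}

\begin{thm}[\cite{FL}; see \cite{CHT} Section 2.4.1 and \cite{BLGGT} Section 1.4]\label{FL}
Fontaine-Laffaille modules form an abelian category, on which the functors $D\mapsto D^i$ are exact. There is an exact, fully faithful, $\Oo$-linear covariant functor $\bfG$ from this category to finitely generated $\Oo$-modules with a continuous action of $G_L$. Up to isomorphism, the good lattices are exactly the $\bfG(D)$ with $D$ torsion-free. The Hodge-Tate weights at $\tau$ of such a lattice are the $i$ for which the $\tau$-component of $D^i/D^{i+1}$ is non-zero.
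\end{thm}

\begin{lemma}\label{local}
Let $L$ be the completion of $K$ at a finite place $w$, and let $T_1$ and $\Lambda$ be good $G_L$-lattices.
\begin{enumerate}[(a)]
\item If $w\mid p$ and $\ov T_1$ embeds in $\ov\Lambda$, then for each $\tau$ the weights of $T_1$ at $\tau$ are among those of $\Lambda$ at $\tau$.
\item If $T_2$ is also good, then any exact sequence $0\to\ov T_1\to\ov\Lambda\to\ov T_2\to0$ of $\bfF[G_L]$-modules is the reduction of an exact sequence $0\to T_1\to T'\to T_2\to0$ of good lattices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\nmid p$, define $T'$ by lifting the upper right block of the matrix of Frobenius on $\ov\Lambda$ in any way. Now let $w\mid p$, and write $T_j=\bfG(D_j)$ and $\Lambda=\bfG(D)$. By Theorem \ref{FL} the embedding in (a) comes from a monomorphism $\ov D_1\to\ov D$. This is injective on graded pieces, which proves (a).

Similarly the sequence in (b) comes from a sequence $0\to\ov D_1\to\ov D\to\ov D_2\to0$ that is exact on each step of the filtration. As $\ov S$ is a product of fields we can write $\ov D=\ov D_1\oplus\ov D_2$ as a filtered module. Then
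$$\phi^i=\begin{pmatrix}\phi_1^i&h^i\\0&\phi_2^i\end{pmatrix}$$
with $h^i:\ov D_2^i\to\ov D_1$ semilinear and zero on $\ov D_2^{i+1}$. Choose projective $S$-modules $P_j$ such that $D_2^i=\bigoplus_{j\ge i}P_j$ for all $i$, and lift $h^j|_{\ov P_j}$ to a semilinear map $u_j:P_j\to D_1$. The same matrix, with $h^i$ replaced by its lift $\bigoplus_{j\ge i}p^{j-i}u_j$, makes $D_1\oplus D_2$ a torsion-free Fontaine-Laffaille module. It is an extension of $D_2$ by $D_1$ that reduces to $\ov D$, and we apply $\bfG$.
\end{proof}

\section{Polarized lattices and signs}

We call a bilinear form on a representation $\sigma$ of $G_K$ \emph{invariant} if
\begin{equation}\label{inv}
\langle gx,g^cy\rangle=\Psi(g)^{-1}\langle x,y\rangle\qquad(g\in G_K).
\end{equation}
This says that $x\mapsto\langle x,\cdot\rangle$ is a $G_K$-map $\sigma\to\sigma^*$.

Let $R$ be absolutely irreducible and polarized, i.e.\ $R^\vee\cong R^c\otimes\Psi$, or equivalently $R\cong R^*$. By Schur's lemma it has a non-zero invariant form, unique up to a scalar. The transposed form is invariant too, so $\langle y,x\rangle=s\langle x,y\rangle$ with $s=\pm1$. This $s$ is $\sign(R,\Psi,c)$. Indeed, the Gram matrix $J$ of the form satisfies $R^\vee=JR^cJ^{-1}\Psi$ and $J^T=sJ$, as in \cite{Berger} Definition 5.5.

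\begin{lemma}\label{lattice}
Let $R$ and $s$ be as above, and suppose that $\ov R^{\rm ss}\cong\ov\rho\oplus\ov\rho^*$ with $\ov\rho$ irreducible and $\ov\rho\not\cong\ov\rho^*$. Then $R$ has a stable lattice $\Lambda$ whose reduction $M$ has
\begin{enumerate}[(a)]
\item a stable subspace $A\cong\ov\rho$ with no stable complement, and
\item a non-degenerate invariant form with $\langle y,x\rangle=s\langle x,y\rangle$ and $A^\perp=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If every stable lattice had a quotient $\ov\rho$, there would be stable lattices $\Lambda_0\supset\Lambda_1\supset\cdots$ with all $\Lambda_i/\Lambda_{i+1}\cong\ov\rho$. Since $\ov\rho^*$ occurs in $\Lambda_0/\varpi\Lambda_0$ but not in $\Lambda_0/\Lambda_i$, each $\Lambda_i$ would meet the compact set $\Lambda_0\setminus\varpi\Lambda_0$. Then $\bigcap\Lambda_i$ would be non-zero, stable and of infinite index in $\Lambda_0$, contradicting the irreducibility of $R$. So there is a $\Lambda$ whose reduction $M$ has no quotient $\ov\rho$. As $M$ has length two, (a) follows.

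Scale the form of $R$ so that its values on $\Lambda$ generate $\Oo$, and reduce it to a non-zero invariant form on $M$. Neither $\ov\rho$ nor $\ov\rho^*$ has a non-zero invariant form, because they are irreducible and distinct. The radical is stable, and if it were non-zero the form would descend to an irreducible quotient of $M$. So the form is non-degenerate. It vanishes on $A$, and $\dim A=\frac12\dim M$, so $A^\perp=A$.
\end{proof}

\section{Construction of the Selmer class}

We can now prove \cite{Berger} Theorem 7.1.

\begin{thm}\label{main}
Let $\rho:G_K\to\GL_n(E)$ be a representation with $\ov\rho$ irreducible and $\ov\rho\not\cong\ov\rho^{c\vee}\otimes\Psi^{-1}$. Let $R:G_K\to\GL_{2n}(E)$ be absolutely irreducible with
$$R^\vee\cong R^c\otimes\Psi\qquad\text{and}\qquad\ov R^{\rm ss}\cong\ov\rho\oplus(\ov\rho^{c\vee}\otimes\Psi^{-1}).$$
Let $\Sigma$ be a finite set of places of $K$ such that $R$ and $\rho$ are good at all finite places outside $\Sigma$, and let $\Sigma^+$ be the set of places of $K^+$ below $\Sigma$. Then
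$$H^1_{\Sigma^+}\bigl(K^+,\As^{-\Psi(c)\sign(R,\Psi,c)}(\rho)\otimes\Psi\otimes(E/\Oo)\bigr)$$
contains an element of order $p$.
\end{thm}

\begin{proof}
Put $s=\sign(R,\Psi,c)$. Let $T_1$ be a stable lattice for $\rho$, which is unique up to scaling, and put
$$T_2=T_1^*,\qquad T=\As^{-\Psi(c)s}(T_1)\otimes\Psi,\qquad V=T\otimes_\Oo E,\qquad W=V/T.$$
Thus $c$ acts on $T$ by $x\otimes y\mapsto-s\,y\otimes x$. As a $G_K$-module $T=\Hom(T_2,T_1)$, where $x\otimes y$ is the map $\lambda\mapsto\lambda(y)x$.

Take $M$ and $A$ from Lemma \ref{lattice} and identify $A$ with $\ov T_1$. The form identifies $M/A$ with $\ov T_2$. Hence
$$\ov T=\Hom(M/A,A)\subset\End(M),\qquad (x\otimes y)(m)=\langle m,y\rangle x,$$
with $G_K$ acting by conjugation. Define the adjoint of $f\in\End(M)$ by $\langle fm,m'\rangle=\langle m,f^\dagger m'\rangle$, so that $f^{\dagger\dagger}=f$. The identity $\langle m,y\rangle\langle x,m'\rangle=s\langle m',x\rangle\langle m,y\rangle$ says that $(x\otimes y)^\dagger=s\,y\otimes x$. Therefore
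\begin{equation}\label{caction}
c\text{ acts on }\ov T\text{ by }f\mapsto-f^\dagger.
\end{equation}

\emph{The class.} We represent a complement of $A$ by the projection onto $A$ along it. These projections form a coset of $\ov T$ in $\End(M)$, namely
$$X=\{e\in\End(M):\ eM\subseteq A,\ (1-e)A=0\}.$$
For $e\in X$ and $g\in G_K$ put
$$g\cdot e=geg^{-1},\qquad c\cdot e=1-e^\dagger.$$
(On kernels these are the maps $U\mapsto gU$ and $U\mapsto U^\perp$.) Since $A^\perp=A$, an endomorphism has image in $A$ if and only if its adjoint kills $A$. So $c$ preserves $X$, and it is clearly an involution. By \eqref{inv} we have $g^\dagger=\Psi(g)^{-1}(g^c)^{-1}$, whence $c\cdot(g\cdot e)=g^c\cdot(c\cdot e)$. We have thus defined a continuous affine action of $G_{K^+}$ on $X$, and by \eqref{caction} its linear part is the given action on $\ov T$. So for a fixed $e\in X$ the map
$$\gamma\longmapsto e-\gamma\cdot e$$
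is a cocycle, which defines a class $\ov\kappa\in H^1(K^+,\ov T)$. If it were the coboundary of $f\in\ov T$, then $e+f\in X$ would be fixed by $G_K$, and its kernel would be a stable complement of $A$. Hence $\ov\kappa\neq0$.

Let $\kappa\in H^1(K^+,W)$ be the image of $\ov\kappa$ under $\varpi^{-1}:\ov T\cong W[\varpi]\subset W$. We have $\ov T^{G_K}=\Hom_{G_K}(\ov\rho^*,\ov\rho)=0$, so $W^{G_K}=0$ and the map on $H^1$ is injective. Thus $\kappa$ has order $p$.

\emph{The local conditions.} At an infinite place $H^1(K^+_v,W)=0$, since $p$ is odd. Let $v\notin\Sigma^+$ be finite and let $w$ be a place of $K$ above it. Neither $w$ nor its conjugate lies in $\Sigma$, so $R$, $R^c$, $\rho$ and $\rho^c$ are good at $w$. We check that $\rho^*$ is too. The character $\Psi^{-1}$ is a quotient of $R\otimes R^c$, so it and $\rho^*$ are unramified at $w$ if $w\nmid p$, and crystalline if $w\mid p$. In the second case Lemma \ref{local}(a) shows that at each $\tau$ the weights of $\rho^c$ are among those of $R^c$. Hence those of $\rho^*$ are among those of $R^*\cong R$, and lie in $[0,p-2]$.

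If $g\in G_K$ has the block matrix $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ on $M=A\oplus\ker e$, then $e-g\cdot e$ is the element $bd^{-1}$ of $\Hom(M/A,A)$. So $\ov\kappa|_{K_w}$ is the class of the extension $0\to\ov T_1\to M\to\ov T_2\to0$. By Lemma \ref{local}(b) it lifts to the class $\xi\in H^1(K_w,T)$ of an unramified, respectively crystalline, extension of $T_2$ by $T_1$. Such an extension splits on inertia, respectively after tensoring with $B_{\rm cris}$. Therefore $\varpi^{-1}\xi$ lies in $H^1_f(K_w,V)$, and it maps to $\kappa|_{K_w}$. Its corestriction lies in $H^1_f(K_v^+,V)$ and maps to $[K_w:K_v^+]\,\kappa|_{K_v^+}$. The degree is $1$ or $2$, a unit in $\Oo$, so $\kappa|_{K_v^+}\in H^1_f(K_v^+,W)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The non-zero class $\ov\kappa$ was constructed without any local hypothesis, and it involves $\rho$ only through $\ov\rho$. Over $K$ it is the class of the reduction of a lattice in $R$, so it is unramified or of Fontaine-Laffaille type wherever $R$ is good.
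\item The set $\Sigma$ may or may not contain places above $p$. At those it contains, nothing is required of $R$ or $\rho$.
\item Replacing $(R,\rho,\Psi)$ by $(R\otimes\epsilon^a,\rho\otimes\epsilon^a,\Psi\epsilon^{-2a})$ changes neither the sign nor $W$. So any interval $[a,a+p-2]$ may be used in place of $[0,p-2]$, and the sign convention for Hodge-Tate weights is immaterial.
\end{enumerate}
\end{rem}

\section{The local hypotheses on \texorpdfstring{$\rho$}{rho}}\label{examples}

In each of the following examples all hypotheses of Theorem \ref{main} hold, except that $\rho$ fails to be good above one rational prime, and the Selmer group is zero. In both, $K^+=\bfQ$, $n=1$, $R$ is the restriction of an odd two-dimensional representation $\sigma$ of $G_\bfQ$, and $\Psi=(\det\sigma)^{-1}$. The form $\det(x,\sigma(c)y)$ is invariant and symmetric, so $V=\As^+(\rho)\otimes\Psi$. As the Selmer group is torsion, it is enough to show that a Selmer class coming from $H^1(\bfQ,W[\varpi])$ vanishes.

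\begin{example}[The condition at $p$]
Let $p=5$, $K=\bfQ(\sqrt{-11})\subset E=\bfQ_5$ and $\Sigma^+=\{11\}$. Let $\sigma$ be dual to the rational $5$-adic Tate module of the elliptic curve $X_0(11)$. This curve has good reduction outside $11$, a rational point of order $5$, and no complex multiplication. So $R$ is absolutely irreducible and good outside $11$, with $\Psi=\epsilon$ and $\ov R^{\rm ss}=1\oplus\ov\epsilon^{-1}$.

The field $K$ has class number one and units $\pm1$. Let $\rho$ be the character sending the arithmetic Frobenius at a prime $(\alpha)\nmid5$ to $\alpha^{-4}$. Then $\ov\rho=1$, and $\rho$ is unramified outside $5$ and crystalline, with weights $4$ and $0$ at the two places above $5$. We have $V=\bfQ_5(-3)$, which is itself short crystalline, and $W[5]\cong\mu_5$.

Suppose that $a\in\bfQ^\times/\bfQ^{\times5}=H^1(\bfQ,\mu_5)$ gives a Selmer class. Its valuation at each $\ell\ne5,11$ is divisible by $5$. Since $H^1_f(\bfQ_5,V)=0$ (\cite{BK} Example 3.9) and $H^0(\bfQ_5,W)=0$, it is a fifth power in $\bfQ_5$. So $a$ is represented by a power of $11$. But $11$ is not a fifth power in $\bfQ_5$, being $1$ modulo $5$ and not modulo $25$. Hence $a$ is trivial.
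\end{example}

\begin{example}[The condition away from $p$]
Let $p=3$, $K=\bfQ(i)$, $E=\bfQ_3(\mu_{12})$ and $\Sigma^+=\{2,23\}$. The field $k=\bfQ(\sqrt{-23})$ has class number $3$; write $\eta$ for its quadratic character. Its Hilbert class field has Galois group $S_3$ over $\bfQ$, and we let $\sigma$ be the two-dimensional irreducible representation of this group. Then $R$ is absolutely irreducible and unramified outside $23$, with $\Psi=\eta$ and $\ov R^{\rm ss}=1\oplus\eta$. Take $\rho=\chi|_{G_K}$ for a cubic character $\chi$ of conductor $13$, so that $V=\chi^2\eta$.

Suppose that $\theta\in H^1(\bfQ,\bfF(\eta))$ gives a Selmer class. We view $\theta$ as a homomorphism from the idele class group of $k$ to $\bfF$ that changes sign under conjugation. It is unramified outside $2$, $13$ and $23$; this includes $3$, where $V$ is unramified and so $H^1_f$ consists of unramified classes. It is also unramified at $2$ and $23$, where the local unit groups have no quotient of order $3$.

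The prime $13$ splits in $k$; let $\fl=(13,\sqrt{-23}-4)$. The element $\alpha=2+\sqrt{-23}$ generates the cube of a prime above $3$, so $\theta(\alpha)=0$ reads $\theta_\fl(\alpha/\alpha^c)=0$. Now $\alpha/\alpha^c\equiv-3\pmod\fl$, which is not a cube modulo $13$. So $\theta$ is unramified at $13$ as well, and factors through the class group.

Finally $H^1_f(\bfQ_{13},V)=0$, because $V$ has no inertia invariants at $13$. So on $G_{\bfQ_{13}}$ we have $\theta(g)=(\chi^2(g)-1)x$ for some $x\in W$. As $\chi$ is totally ramified, this function takes all its values on inertia, and so it is zero. Thus $\theta(\fl)=0$. But $\fl$ generates the class group, since $a^2+23b^2=52$ has no integer solution. Hence $\theta=0$.
\end{example}

\end{document}
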